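\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\l}{\lambda}
\renewcommand{\b}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Ramanujan's Master Theorem]{Ramanujan's Master Theorem\\ for the Helgason--Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
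\subjclass[2020]{Primary 43A85; Secondary 22E30, 32D05}

\begin{abstract}
Ramanujan's Master Theorem interpolates the coefficients of a power series by the Mellin transform of its sum. \'Olafsson and Pasquale proved a version for $K$-invariant functions on dual Riemannian symmetric spaces $U/K$ and $G/K$. We remove the $K$-invariance for all semisimple spaces, without assuming $K$-finiteness. We also find the exact domain to which the Fourier series continue holomorphically, and the largest open tube on which the interpolation integrals converge absolutely. For $K$-invariant functions we prove a converse.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Ramanujan's Master Theorem assigns to a series $f(x)=\sum_{k\geq0}(-1)^ka(k)x^k$ the Mellin transform
\begin{equation}\label{eq:classical}
\int_0^\infty f(x)x^{-\l}\,\frac{dx}{x}=-\frac{\pi}{\sin(\pi\l)}\,a(\l).
\end{equation}
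Hardy \cite[Ch.~XI]{Ha} justified this for $a$ holomorphic on $\Re\l>-\delta$ and $O(e^{-P\Re\l+A|\Im\l|})$, where $A<\pi$ and $0<\delta\leq1$. His theorem has three parts: the series converges near $0$, a Mellin--Barnes integral continues it to the positive axis, and the continuation satisfies \eqref{eq:classical} for $-\delta<\Re\l<0$.

Bertram \cite{Be} read this as a link between Fourier analysis on the two real forms ${\rm U}(1)$ and $]0,\infty[$ of $\C^*$. He proved an analogue for dual symmetric spaces $X_U=U/K$ and $X_G=G/K$ of rank one, lying in a common complexification $X_\C$. \'Olafsson and Pasquale \cite[Theorem 2.1]{OP1} treated arbitrary rank. For $a$ in a Hardy class, they show that the spherical series $\sum_\mu(-1)^{|\mu|}d(\mu)a(\mu+\rho)\psi_\mu$ continues to a neighborhood of $X_G$, where its spherical transform is $\sum_{w\in W}a(w\l)b(w\l)$. Here $b$ is an explicit trigonometric function. The transform is shown to converge near $i\fa^*$, and the identity is then continued analytically to an explicit tube $T$.

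All these results concern $K$-invariant functions. In this paper we let $a$ take values in $C^\infty(K/M)$ and consider the Fourier series
$$
f=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d(\mu)\,\cP_{\mu+\rho}\,a(\mu+\rho)
$$
on $X_U$, where $\cP_\l$ is the Poisson transform. Our main result, Theorem \ref{thm:main}, states that $f$ extends holomorphically to an explicit domain $\cD(A,P)\supset X_U\cup X_G$. Its Helgason--Fourier transform converges absolutely on all of $T$ and is given by
$$
\cF f(\l)=\sum_{w\in W}b(w\l)\,J(w^{-1},w\l)\,a(w\l),
$$
where the $J(w,\l)$ are the normalized intertwining operators. For scalar $a$ this contains the theorem of \cite{OP1}. Theorem \ref{thm:sharp} shows that neither $\cD(A,P)$ nor $T$ can be enlarged. Theorem \ref{thm:converse} addresses the question in \cite[\S8]{OP1} of which $K$-invariant functions on $X_U$ have coefficients in a Hardy class. It gives a necessary and sufficient condition, and a formula for $a$ itself, with no sum over $W$.

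The continuation is obtained by writing $f$ as an average over $K/M$ of ordinary power series in horospherical coordinates. This device comes from Gindikin's horospherical Cauchy transform \cite{Gi}, which builds on work of Sherman \cite{Sh} and Clerc \cite{Cl}. The power series are handled by the classical method of Le Roy, Lindel\"of and Carlson; see \cite{Bea} for a survey and \cite{Mk} for several variables.

The main difficulty is the decay of $f$ on $X_G$. Eguchi's Schwartz space theorem \cite{Eg} concerns tubes over the convex hull of a multiple of $W\rho$, and $T$ is in general not of this form. Anker's method \cite{An} of deducing decay from the Paley--Wiener theorem adapts to other tubes. However, it was designed for $K$-invariant functions, and its extensions in \cite{JS,Ja,And} assume $K$-finiteness. We make it uniform in the $K$-type $\tau$. To do so we cancel the poles of the intertwining operators by a multiplier whose exponential type is only $O(\log|\tau|)$.

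The Master Theorem has also been extended to symmetric cones \cite{DGR}, to $W$-invariant functions for root systems with arbitrary positive multiplicities \cite{OP2}, to radial sections of some line bundles in rank one \cite{PR}, and to Sturm--Liouville operators \cite{KP}. These are theorems about radial objects, and on symmetric spaces \cite{OP2} reduces to \cite{OP1}. We know of no earlier version for the Helgason--Fourier transform.

Section \ref{s:prelim} collects the facts we use, and Section \ref{s:statement} states the results. Section \ref{s:b} treats the function $b$ and the associated power series. Section \ref{s:est} contains estimates, which lead in Section \ref{s:decay} to the decay of wave packets. The Master Theorem and its sharpness are proved in Section \ref{s:proof}, and the converse in Section \ref{s:converse}. Section \ref{s:further} lists open problems.

\subsection*{Notation}
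We write $\Z^+=\{0,1,2,\dots\}$ and $(s)_p=s(s+1)\cdots(s+p-1)$. Complex powers are principal values. The constants $C$ and $N$ may change from line to line.

\section{Preliminaries}\label{s:prelim}

\subsection{Symmetric spaces and their structure}
Let $G_\C$ be a connected, simply connected, complex semisimple Lie group. Let $G$ and $U$ be connected real forms with Lie algebras $\mathfrak k\oplus\mathfrak p$ (a Cartan decomposition) and $\mathfrak k\oplus i\mathfrak p$, and let $K=G\cap U$. Then $X_G=G/K$ and $X_U=U/K$ are real forms of $X_\C=G_\C/K_\C$ through the base point $o$. As in \cite[Theorem 2.1]{OP1}, $X_U$ is simply connected.

Fix a maximal abelian $\fa\subset\mathfrak p$, of dimension $l$, and a positive chamber $\fa^+$. The symbols $\Sigma$, $m_\alpha$, $\rho$, $W$ and $M=Z_K(\fa)$ have their usual meaning, and $\bar N$ is the nilpotent group of the negative roots. Let $\Sigma_*=\{\b\in\Sigma:2\b\notin\Sigma\}$. This is a reduced root system, with positive roots $\Sigma_*^+$ and simple roots $\b_1,\dots,\b_l$. For $\b\in\Sigma_*$ and $\l\in\fa_\C^*$ put
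$$
\l_\b=\frac{\langle\l,\b\rangle}{\langle\b,\b\rangle},\qquad
\wt\rho_\b=\frac{m_\b}2+\frac{m_{\b/2}}4,\qquad
\kappa_\b=\frac12+\frac{m_{\b/2}}4,\qquad
\Pi(\l)=\prod_{\b\in\Sigma_*^+}\l_\b .
$$
Since $m_{\b/2}$ is even, $\wt\rho_\b$ and $\kappa_\b$ lie in $\frac12\Z$.

\subsection{Coordinates and tube domains}
Write $\l_j=\l_{\b_j}$ and define $\omega_1,\dots,\omega_l$ by $\l=\sum\l_j\omega_j$. Then $\rho_j=\wt\rho_{\b_j}$. Let $\fa_+^*=\{\l\in\fa^*:\l_j\geq0\text{ for all }j\}$, $\Lambda^+=\sum\Z^+\omega_j$, $|\mu|=\sum\mu_j$ and $z^\l=\prod z_j^{\l_j}$. On $\sigma+i\fa^*$ we use the positive measure $d\l=\prod d\Im\l_j$.

Let $0<\delta\leq1$. Put $\gamma_\b=1$ if $m_{\b/2}/2$ is even and $\gamma_\b=1/2$ otherwise, and let $r_\b=\min\{\delta\wt\rho_\b,\gamma_\b\}$. Define
$$
T_\delta=\{\l:|\Re\l_\b|<\delta\wt\rho_\b\text{ for all }\b\in\Sigma_*\},\qquad
T=\{\l:|\Re\l_\b|<r_\b\text{ for all }\b\in\Sigma_*\}.
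$$
Thus $T$ is the tube $T_\delta\cap T_{\Sigma,m}$ of \cite{OP1}. The bases of these tubes in $\fa^*$ are denoted $B(T_\delta)$ and $B(T)$.

The set $B(T)$ is the open unit ball of the $W$-invariant norm $|\sigma|_T=\max_\b|\sigma_\b|/r_\b$. We write $|H|_T$ for the dual norm on $\fa$, and $|x|_T=|H|_T$ if $x\in K\exp H\cdot o$. We also set $|H|_\omega=\max_{j,w}|\omega_j(wH)|$.

\subsection{Poisson transforms and Fourier series on $X_U$}
For $x\in X_G$ and $k\in K$, define $H(x,k)\in\fa$ by $x\in k\bar N\exp H(x,k)\cdot o$. Put
$$
e_\l(x,k)=e^{(\l-\rho)(H(x,k))},\qquad \cP_\l u(x)=\int_Ke_\l(x,k)u(k)\,dk\quad(u\in L^2(K/M)).
$$
Invariant measures on compact spaces have mass one. These are the objects of \cite{He} for the opposite chamber, with $i\l$ replaced by $\l$. The spherical function is $\varphi_\l=\cP_\l1$.

For $\mu\in\Lambda^+$ let $\pi_\mu$ be the spherical representation of highest weight $\mu$, unitary on $U$. Its dimension $d(\mu)$ is a polynomial in $\mu$. Let $\xi_\mu$ be a $K$-fixed unit vector and $v_\mu$ a unit highest weight vector. Then
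\begin{equation}\label{eq:matrix}
e_{\mu+\rho}(g\cdot o,k)=\langle\pi_\mu(g)\xi_\mu,\pi_\mu(k)v_\mu\rangle/\langle\xi_\mu,v_\mu\rangle ,
\end{equation}
which is holomorphic on $X_\C$. Setting $\Delta_j=e_{\omega_j+\rho}$ and $\Delta=(\Delta_1,\dots,\Delta_l)$, we get $e_{\mu+\rho}=\Delta^\mu$ on $X_\C\times K$.

By \eqref{eq:matrix}, $\cP_{\mu+\rho}$ maps $C^\infty(K/M)$ onto the irreducible subspace of $L^2(X_U)$ containing $\psi_\mu=\varphi_{\mu+\rho}$. Every Fourier series on $X_U$ can therefore be written as $\sum d(\mu)\cP_{\mu+\rho}u_\mu$; compare \cite{Sh}. The case $H=0$ of the next lemma is due to Clerc \cite{Cl}.

\begin{Lemma}\label{l:Delta}
If $x\in U\exp H\cdot o$ with $H\in\fa$, then $|\Delta_j(x,k)|\leq e^{|H|_\omega}$.
\end{Lemma}
\begin{proof}
The leading coefficient of $\psi_\mu$ on $\exp\fa^+$ is $|\langle\xi_\mu,v_\mu\rangle|^2=c(\mu+\rho)$, where $c$ is Harish-Chandra's function. So \eqref{eq:matrix} with $\mu=n\omega_j$ gives $|\Delta_j(x,k)|^n\leq c(n\omega_j+\rho)^{-1/2}e^{n|H|_\omega}$. The first factor grows polynomially in $n$, by \eqref{eq:c} below. Take $n$-th roots and let $n\to\infty$.
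\end{proof}

Let $L=4-\sum X_i^2$, where $(X_i)$ is an orthonormal basis of $\mathfrak k$ for an invariant inner product. On the isotypic subspace $V_\tau\subset L^2(K/M)$ of $\tau\in\widehat K$, it acts by a scalar $|\tau|^2$ with $|\tau|\geq2$. For some $N$ we have $\sum|\tau|^{-N}<\infty$ and $\|u\|_\infty\leq|\tau|^N\|u\|_2$ on $V_\tau$. The topology of $C^\infty(K/M)$ is given by the seminorms $\sup_\tau|\tau|^N\|u_\tau\|_2$, where $u_\tau$ is the component of $u$ in $V_\tau$.

\subsection{Harmonic analysis on $X_G$}
The Helgason--Fourier transform and the wave packet operator are
$$
\cF f(\l)(k)=\int_{X_G}f(x)e_{-\l}(x,k)\,dx,\qquad
\cI F(x)=\int_{i\fa^*}\cP_\l F(\l)(x)\,\frac{d\l}{|c(\l)|^2}.
$$
Let $\PW_R$ be the space of entire functions that are $O\big((1+\|\l\|)^{-N}e^{R|\Re\l|_T}\big)$ for all $N$. We use the following results. For (F1) and (F2) see \cite[Ch.~III, \S\S1 and 5]{He}, for (F3) see \cite{An} or \cite[\S3]{OP3}, and for (F4) see \cite[Ch.~4]{GV}.
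\begin{enumerate}
\item[(F1)] With $dx$ suitably normalized, $f=|W|^{-1}\cI\cF f$ for $f\in C_c^\infty(X_G)$, and $\cF$ extends to a unitary map of $L^2(X_G)$ onto $L^2(i\fa_+^*\times K/M,|c(\l)|^{-2}d\l\,dk)$. If $\psi\in C_c^\infty(X_G)$ is $K$-invariant, then $f*\psi(x)=\int_Gf(g\cdot o)\psi(g^{-1}x)\,dg$ has transform $\cF f\cdot\cF\psi$.
\item[(F2)] An entire $F:\fa_\C^*\to V_\tau$ is the transform of a smooth function supported in the closed ball of radius $\e$ about $o$ if and only if $\cP_\l F(\l)$ is $W$-invariant in $\l$ and $F(\l)=O\big((1+\|\l\|)^{-N}e^{\e\|\Re\l\|}\big)$ for all $N$.
\item[(F3)] Every $W$-invariant element of $\PW_R$ is the transform of a smooth $K$-invariant function supported in $\{|x|_T\leq R\}$.
\item[(F4)] The density $|c|^{-2}$ has polynomial growth on $i\fa^*$. For $\sigma\in\fa^*$ one has $\varphi_\sigma(x)\leq\varphi_0(x)e^{|\sigma|_T|x|_T}$. For $\e>0$ the function $\varphi_0(x)^2e^{-\e|x|_T}$ is integrable.
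\end{enumerate}

\subsection{Intertwining operators}
The following facts on the spherical principal series are from \cite{Ko}, \cite{JW} and \cite[Ch.~III and VI]{He}.
\begin{enumerate}
\item[(J1)] $\cP_\l$ is injective if $\Re\l\in-\fa_+^*$, in particular if $\l\in i\fa^*$.
\item[(J2)] The normalized intertwining operators $J(w,\l)$, $w\in W$, preserve each $V_\tau$ and are rational in $\l$ there. They fix the constants and satisfy
$$
\cP_{w\l}J(w,\l)=\cP_\l,\qquad J(w'w,\l)=J(w',w\l)J(w,\l).
$$
\item[(J3)] Let $s_j$ be the reflection in $\b_j$ and let $K_j=Z_K(\ker\b_j)$. Then $J(s_j,\l)$ acts along the fibers of $K/M\to K/K_j$, which are copies of the sphere $K_j/M$. On each irreducible $K_j$-submodule of $L^2(K_j/M)$ it acts by a scalar
\begin{equation}\label{eq:JW}
\frac{(\rho_j-\l_j)_p\,(\kappa_{\b_j}-\l_j)_q}{(\rho_j+\l_j)_p\,(\kappa_{\b_j}+\l_j)_q}.
\end{equation}
Here $p,q\in\Z^+$, the submodule consists of spherical harmonics of degree $p+q$, and $q=0$ if $m_{\b_j/2}=0$.
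\end{enumerate}

\section{Statement of the Master Theorem}\label{s:statement}

\noindent
Let $0\leq A<\pi$, $P>0$ and $0<\delta\leq1$. The \emph{Hardy class} $\cH=\cH(A,P,\delta)$ is the Fr\'echet space of holomorphic maps $a:T_\delta+\fa_+^*\to C^\infty(K/M)$ such that
\begin{equation}\label{eq:Hardy}
\sup_{\Re\l\in\sigma+\fa_+^*}\|a(\l)\|_{C^N}\prod_{j=1}^le^{(P-\e)\Re\l_j-(A+\e)|\Im\l_j|}<\infty
\end{equation}
for all $\sigma\in B(T_\delta)$, $\e>0$ and $N$. It is stable under multiplication by polynomials. We call $a$ \emph{scalar} if its values are constant functions.

Put
$$
S(A,P)=\{z\in\C:|z|<e^P\}\cup\{z\neq0:|\arg z|<\pi-A\}.
$$
Let $\cD(A,P)$ be the connected component of $o$ in the open set
\begin{equation}\label{eq:D}
\{x\in X_\C:\Delta(x,k)\in S(A,P)^l\text{ for all }k\in K\}.
\end{equation}
It contains $X_G$, on which $\Delta_j>0$. By Lemma \ref{l:Delta} it also contains the neighborhood $D_P=U\exp\{H\in\fa:|H|_\omega<P\}\cdot o$ of $X_U$.

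\begin{Thm}[Ramanujan's Master Theorem for the Helgason--Fourier transform]\label{thm:main}
Define the meromorphic function $b$ by
\begin{equation}\label{eq:b}
\frac{b(\l)}{c(\l)c(-\l)}=d(\l-\rho)\prod_{j=1}^l\frac1{2\sin\pi(\rho_j-\l_j)},
\end{equation}
and let $a\in\cH(A,P,\delta)$.
\begin{enumerate}
\item The Fourier series
\begin{equation}\label{eq:series}
f_a=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d(\mu)\,\cP_{\mu+\rho}\,a(\mu+\rho)
\end{equation}
converges normally on compact subsets of $D_P$. Its sum extends holomorphically to $\cD(A,P)$ and determines $a$.
\item For all $\sigma\in B(T_\delta)$ and $x\in X_G$,
\begin{equation}\label{eq:MB}
f_a(x)=\int_{\sigma+i\fa^*}b(\l)\,\cP_\l a(\l)(x)\,\frac{d\l}{c(\l)c(-\l)} .
\end{equation}
The integral converges absolutely and locally uniformly in $x$.
\item For every $0<\theta<1$ there is a constant $C$ such that
\begin{equation}\label{eq:decay}
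|f_a(x)|\leq C\varphi_0(x)e^{-\theta|x|_T},\qquad x\in X_G .
\end{equation}
The function $\wt a(\l)=\sum_{w\in W}b(w\l)J(w^{-1},w\l)a(w\l)$ is holomorphic on $T$ with values in $C^\infty(K/M)$. For all $\l\in T$ and $k\in K$,
\begin{equation}\label{eq:master}
\int_{X_G}f_a(x)e_{-\l}(x,k)\,dx=\wt a(\l)(k),
\end{equation}
and the integral converges absolutely. Moreover,
$$
\int_{X_G}|f_a(x)|^2\,dx=\frac1{|W|}\int_{i\fa^*}\|\wt a(\l)\|_2^2\,\frac{d\l}{|c(\l)|^2}.
$$
\end{enumerate}
\end{Thm}

\begin{Thm}[Sharpness]\label{thm:sharp}
\begin{enumerate}
\item For all $a$ outside a meager subset of $\cH(A,P,\delta)$, the function $f_a$ cannot be continued holomorphically across any boundary point of $\cD(A,P)$.
\item If $\sigma\in\fa^*$ lies outside the closure of $B(T)$, there is a scalar $a\in\cH(A,P,\delta)$ for which the integral in \eqref{eq:master} does not converge absolutely when $\Re\l=\sigma$.
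\end{enumerate}
\end{Thm}

For the converse, let $\mathcal G(A,P,\delta)$ be the space of holomorphic functions $g$ on $S(A,P)^l$ such that, for all $\sigma\in B(T_\delta)$ and $0<\e<\pi-A$,
\begin{equation}\label{eq:G}
|g(z)|\leq C_{\sigma,\e}\prod_{j=1}^l(1+|z_j|)^{\sigma_j-\rho_j}\qquad\text{on }S(A+\e,P-\e)^l.
\end{equation}
For a continuous $K$-invariant function $f$ on $X_U$ and $|z_1|,\dots,|z_l|<1$, put
$$
\mathcal Cf(z)=\int_{X_U}f(y)\prod_{j=1}^l\big(1-z_j\overline{\Delta_j(y,e)}\big)^{-2\rho_j}\,dy .
$$
This is Gindikin's transform \cite{Gi} with the exponents $1$ replaced by $2\rho_j$.

\begin{Thm}[Converse]\label{thm:converse}
A continuous $K$-invariant function $f$ on $X_U$ equals $f_a$ for a scalar $a\in\cH(A,P,\delta)$ if and only if $\mathcal Cf$ extends to an element of $\mathcal G(A,P,\delta)$. In that case, for all $\l\in T_\delta$,
\begin{equation}\label{eq:recover}
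\int_{]0,\infty[^l}\mathcal Cf(z)\,z^{\rho-\l}\,\frac{dz_1\cdots dz_l}{z_1\cdots z_l}
=a(\l)\prod_{j=1}^l\frac{\Gamma(\rho_j+\l_j)\Gamma(\rho_j-\l_j)}{\Gamma(2\rho_j)} .
\end{equation}
\end{Thm}

\begin{Rem}
The Hardy class of \cite{OP1} consists of scalar functions satisfying the bound with $\e=0$ on $\{\l:\Re\l_\b>-\delta\wt\rho_\b\text{ for all }\b\in\Sigma_*^+\}$. This set contains $T_\delta+\fa_+^*$, so that class is contained in ours. Conversely, a scalar element of our class lies in the class of \cite{OP1} with parameters $(A+\e,P-\e,\delta')$ whenever $\delta'\rho\in B(T_\delta)$.

For scalar $a$ we have $\cP_\l a(\l)=a(\l)\varphi_\l$ and $\wt a(\l)=\sum_wa(w\l)b(w\l)$. Averaging \eqref{eq:MB} over the orbit $W\sigma$, we recover \cite[Theorem 2.1]{OP1}. Our $b$ differs from the one there by a factor $i^l$, because our $d\l$ is positive.
\end{Rem}

\begin{Rem}
For $\Sigma=A_2$ the hexagons $B(T)$ and $B(T_\delta)$ have their vertices on the lines through the $W$-conjugates of $\omega_1$, whereas $\rho$ is a multiple of a root. So the identification of $B(T_\delta)$ with the interior of the convex hull of $W\delta\rho$ in \cite[Lemma 1.2]{OP1} does not hold in general. We do not use it.
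\end{Rem}

\begin{Ex}
For the sphere $S^2$ and the hyperbolic plane, $\rho=1/2$ and $b(\l)=-1/(\pi\sin\pi\l)$. Let $u$ be a spherical harmonic of degree $n$ on the circle $K/M$, and let $a(\l)=t^{\l-1/2}u$ with $0<t<1$. Then, for $|\Re\l|<1/2$,
$$
f_a(x)=\int_K\frac{1-t\Delta(x,k)}{(1+t\Delta(x,k))^2}\,u(k)\,dk,\qquad
\cF f_a(\l)=\frac{t^{-1/2}}{\pi\sin\pi\l}\Big(\frac{(\frac12+\l)_n}{(\frac12-\l)_n}\,t^{-\l}-t^\l\Big)u .
$$
\end{Ex}

\section{The function $b$ and its power series}\label{s:b}

\noindent
The Gindikin--Karpelevich formula and the dimension formula \cite[\S1.4 and Proposition 4.3]{OP1} can be written as
\begin{align}
c(\l)&=c_0\prod_{\b\in\Sigma_*^+}\frac{2^{-2\l_\b}\Gamma(2\l_\b)}{\Gamma(\l_\b+\kappa_\b)\Gamma(\l_\b+\wt\rho_\b)},\label{eq:c}\\
d(\l-\rho)&=c_1\prod_{\b\in\Sigma_*^+}\l_\b\,\frac{\Gamma(\l_\b+\kappa_\b)}{\Gamma(\l_\b+1-\kappa_\b)}\,\frac{\Gamma(\l_\b+\wt\rho_\b)}{\Gamma(\l_\b+1-\wt\rho_\b)} .\label{eq:d}
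\end{align}
Each quotient in \eqref{eq:d} is a polynomial. By the reflection formula, $\b$ contributes to $c(\l)c(-\l)d(\l-\rho)$ a constant multiple of
$$
\sin\pi(\kappa_\b-\l_\b)\,\sin\pi(\wt\rho_\b-\l_\b)/\sin2\pi\l_\b .
$$
Put $h_\b(s)=\sin\pi s$ if $\gamma_\b=1$ and $h_\b(s)=\cos\pi s$ if $\gamma_\b=1/2$. As in \cite[Remark 4.5]{OP1}, we obtain
\begin{equation}\label{eq:bexplicit}
b(\l)=c_2\prod_{j=1}^l\frac1{h_{\b_j}(\l_j)}\prod_{\b\in\Sigma_*^+\setminus\{\b_1,\dots,\b_l\}}\frac{\sin\pi(\wt\rho_\b-\l_\b)}{h_\b(\l_\b)},\qquad c_2\neq0 .
\end{equation}
Hence $\Pi b$ is holomorphic on $T$, and for $\Re\l$ in a compact subset of $B(T)$,
\begin{equation}\label{eq:Pib}
|\Pi(\l)b(\l)|\leq C(1+\|\l\|)^Ne^{-\pi\sum_j|\Im\l_j|}.
\end{equation}

Next let $p_j(t)=\binom{t+2\rho_j-1}{2\rho_j-1}$ and $d_0(\mu)=\prod_jp_j(\mu_j)$. By \eqref{eq:d}, the polynomial $d_0$ divides $d$. Put
\begin{equation}\label{eq:Gamma}
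\Gamma_j(s)=\frac{\Gamma(\rho_j+s)\Gamma(\rho_j-s)}{2\pi\Gamma(2\rho_j)}=\frac{p_j(s-\rho_j)}{2\sin\pi(\rho_j-s)},\qquad
\Gamma_\rho(\l)=\prod_{j=1}^l\Gamma_j(\l_j).
\end{equation}
The right-hand side of \eqref{eq:b} is then $(d/d_0)(\l-\rho)\,\Gamma_\rho(\l)$.

\begin{Prop}\label{p:series}
{\rm(a)} For $a\in\cH$, the $C(K/M)$-valued series
$$
g_a(z)=\sum_{\mu\in\Lambda^+}(-1)^{|\mu|}d_0(\mu)a(\mu+\rho)z^\mu
$$
converges normally on compact subsets of the polydisc $|z_j|<e^P$. It extends holomorphically to $S(A,P)^l$ and satisfies \eqref{eq:G}, with constants bounded by continuous seminorms of $a$. If $\sigma\in B(T_\delta)$ and $|\arg z_j|<\pi-A$ for all $j$, then
\begin{equation}\label{eq:gMB}
g_a(z)=\int_{\sigma+i\fa^*}\Gamma_\rho(\l)a(\l)z^{\l-\rho}\,d\l ,
\end{equation}
with absolute and locally uniform convergence.

{\rm(b)} Every $g\in\mathcal G(A,P,\delta)$ equals $g_a$ for a scalar $a\in\cH$.
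\end{Prop}
\begin{proof}
(a) Fix $\sigma\in B(T_\delta)$, so that $|\sigma_j|<\rho_j$. For $I\subset\{1,\dots,l\}$ let $S_I$ be the set where $|\arg z_j|<\pi-A$ for $j\in I$ and $|z_j|<e^P$ for $j\notin I$. These sets cover $S(A,P)^l$. Define
$$
g_I(z)=\sum_{(\mu_j)_{j\notin I}}\ \prod_{j\notin I}p_j(\mu_j)(-z_j)^{\mu_j}\int a(\l)\prod_{j\in I}\Gamma_j(\l_j)z_j^{\l_j-\rho_j}\,d\Im\l_j .
$$
Here $\l_j=\mu_j+\rho_j$ with $\mu_j\in\Z^+$ for $j\notin I$, and $\Re\l_j=\sigma_j$ for $j\in I$. On the latter lines $|\Gamma_j(s)|\leq C(1+|s|)^Ne^{-\pi|\Im s|}$. So \eqref{eq:Hardy} gives absolute and locally uniform convergence on $S_I$.

Let $j\notin I$ and $z\in S_I\cap S_{I\cup\{j\}}$. In $g_{I\cup\{j\}}(z)$, move the line $\Re\l_j=\sigma_j$ to $\Re\l_j=\rho_j+n+\frac12$. By \eqref{eq:Gamma}, the residues give the terms of $g_I(z)$ with $\mu_j\leq n$. On the new line $|\sin\pi(\rho_j-\l_j)|=\cosh(\pi\Im\l_j)$. The remaining integral is therefore $O\big(n^N(|z_j|e^{\e-P})^n\big)$ for all small $\e>0$, and it tends to $0$. Thus $g_I(z)=g_{I\cup\{j\}}(z)$.

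A point of $S_I\cap S_{I'}$ lies in $S_{I''}$ whenever $I\cap I'\subset I''\subset I\cup I'$. Hence the $g_I$ glue to one holomorphic function, and \eqref{eq:gMB} holds. To get \eqref{eq:G} at a point $z$, take $I=\{j:|z_j|\geq e^{P-\e}\}$ and estimate $g_I(z)$ by \eqref{eq:Hardy} with $\e/2$.

(b) Let $C_\e$ be the positively oriented boundary of $S(A+\e,P-\e)$. On it $|z|\geq e^{P-\e}$ and $|\arg(-z)|\leq A+\e$. Put
$$
a_1(\l)=\frac1{(2\pi i)^l}\int_{C_\e^l}g(z)(-z)^{\rho-\l}\,\frac{dz_1\cdots dz_l}{z_1\cdots z_l}.
$$
By \eqref{eq:G} this converges if, for some $\sigma\in B(T_\delta)$, we have $\Re\l_j>\sigma_j$ for all $j$. So $a_1$ is holomorphic on $T_\delta+\fa_+^*$. It is independent of $\e$ by Cauchy's theorem, and the two inequalities on $C_\e$ give \eqref{eq:Hardy}.

By Cauchy's formula, $(-1)^{|\mu|}a_1(\mu+\rho)$ is the coefficient of $z^\mu$ in $g$. If $\rho_j-\l_j$ is a positive integer, the integrand is holomorphic in $z_j\in S(A,P)$ and is $O(|z_j|^{-1-\eta})$ for some $\eta>0$, so $a_1(\l)=0$. The polynomial $d_0(\l-\rho)$ has only simple zeros, all on such hyperplanes. Hence $a=a_1/d_0(\l-\rho)$ is holomorphic. It lies in $\cH$ by Lemma \ref{l:division} below, and $g_a=g$.
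\end{proof}

\section{Some estimates}\label{s:est}

\noindent
We begin with Malgrange's classical division lemma; compare \cite[Lemma 5.5]{OP1}.

\begin{Lemma}\label{l:division}
Let $p\neq0$ be a polynomial and let $\eta>0$. There is a constant $C$ such that
$$
\|F(\l)\|\leq C\sup_{\|\nu-\l\|\leq\eta}\|p(\nu)F(\nu)\|
$$
for every $\l$ and every Banach space valued $F$ holomorphic near this ball.
\end{Lemma}
\begin{proof}
Choose $\xi$ of norm $\eta$ at which the top homogeneous part of $p$ has a value $p_0\neq0$. Then $p(\l+\zeta\xi)=p_0\prod(\zeta-\zeta_i)$. On $|\zeta|=1$ this has the same modulus as $p_0\prod(1-\bar\zeta_i\zeta)$. Apply the maximum principle to $F(\l+\zeta\xi)\prod(1-\bar\zeta_i\zeta)$.
\end{proof}

\begin{Lemma}\label{l:J}
{\rm(a)} There is $n_0\geq1$ such that $q_\tau(\l)J(w,\l)|_{V_\tau}$ is a polynomial in $\l$ for all $w$ and $\tau$, where $q_\tau$ is the $W$-invariant polynomial
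$$
q_\tau(\l)=\prod_{\b\in\Sigma_*^+}\ \prod_{\nu\in\Z,\ 2r_\b\leq|\nu|\leq n_0|\tau|}(2\l_\b-\nu)^2 .
$$

{\rm(b)} For every compact $Q\subset B(T)$ there is $N$ such that $\|J(w,\l)|_{V_\tau}\|\leq|\tau|^N$ for all $w$ and $\tau$, whenever $\Re\l\in Q$.
\end{Lemma}
\begin{proof}
Consider first $w=s_j$. By (J3), $V_\tau$ is an orthogonal sum of eigenspaces with eigenvalues \eqref{eq:JW}. The positive Casimir operator of $K_j$, acting on the right, is dominated by that of $K$, so it is at most $|\tau|^2$ on $V_\tau$. Its Dirichlet form on $K_j/M$ is comparable to that of the round metric. Hence $p+q\leq C|\tau|$.

Now $\rho_j\geq r_{\b_j}$, and $\kappa_{\b_j}\geq1\geq r_{\b_j}$ if $q>0$. So the poles of \eqref{eq:JW} have order at most two and lie at points with $2\l_j\in\Z$ and $2r_{\b_j}\leq|2\l_j|\leq n_0|\tau|$. Moreover, if $|\Re s|\leq r<t$, then
$$
\Big|\frac{(t-s)_p}{(t+s)_p}\Big|\leq\prod_{k=0}^{p-1}\Big(1+\frac{2r}{t-r+k}\Big)\leq C(1+p)^{2r}.
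$$
This proves both claims for $s_j$.

For a reduced expression $w=s_{j_n}\cdots s_{j_1}$, (J2) writes $J(w,\l)$ as a product of $n$ such operators. The $i$-th factor depends only on $\l_\b$ with $\b=s_{j_1}\cdots s_{j_{i-1}}\b_{j_i}$. These are distinct positive roots, and $r_\b=r_{\b_{j_i}}$. Both claims follow.
\end{proof}

Let $\mathcal R$ be the space of holomorphic $F:T\to C^\infty(K/M)$ such that, for every $N$ and every compact $Q\subset B(T)$,
$$
\|F_\tau(\l)\|_2\leq C_{Q,N}|\tau|^{-N}(1+\|\l\|)^{-N}\qquad(\Re\l\in Q,\ \tau\in\widehat K).
$$

\begin{Lemma}\label{l:atilde}
If $a\in\cH$, then $\wt a\in\mathcal R$ and
\begin{equation}\label{eq:sym}
\cP_\l\wt a(\l)=\sum_{w\in W}b(w\l)\,\cP_{w\l}a(w\l).
\end{equation}
\end{Lemma}
\begin{proof}
Formula \eqref{eq:sym} follows from (J2). Since $A<\pi$, \eqref{eq:Pib} gives $\Pi ba\in\mathcal R$. By Lemma \ref{l:J}(b),
$$
F(\l):=\Pi(\l)\wt a(\l)=\sum_w\det(w)J(w^{-1},w\l)(\Pi ba)(w\l)
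$$
also lies in $\mathcal R$. By \eqref{eq:sym}, $\cP_\l F(\l)$ is $W$-skew, so it vanishes where $\l_\b=0$. By (J1), $F$ vanishes on $\{\l_\b=0\}\cap i\fa^*$, and hence on $\{\l_\b=0\}\cap T$. Thus each $F_\tau/\Pi$ is holomorphic. Lemma \ref{l:division} with $p=\Pi$ gives the required bounds, uniformly in $\tau$.
\end{proof}

The next lemma supplies the multiplier that cancels the poles in Lemma \ref{l:J}(a). We use Lagrange interpolation on dyadic blocks, so that each block of zeros adds only a bounded amount to the exponential type.

\begin{Lemma}\label{l:multiplier}
Let $0<r'<r\leq2$. There is a constant $C$ such that for every $n\geq2$ there is an even entire function $E$ with the following properties:
\begin{enumerate}
\item[(a)] $E(\nu)=0$ for all integers $\nu$ with $r\leq|\nu|\leq n$;
\item[(b)] $C^{-1}\leq|E(z)|\leq C$ for $|\Re z|\leq r'$;
\item[(c)] $|E(z)|\leq Ce^{C(\log n)|\Re z|}$ for all $z$.
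\end{enumerate}
\end{Lemma}
\begin{proof}
For an integer $N\geq32$ put
$$
v_N(z)=\cosh(6z)\Big(\frac{\sinh(z/N)}{z/N}\Big)^{2N-2},\qquad
\phi_N(z)=\sum_{\nu}\frac{v_N(z)}{v_N(\nu)}\prod_{\nu'\neq\nu}\frac{z^2-\nu'^2}{\nu^2-\nu'^2},
$$
where $\nu$ and $\nu'$ run over $N,\dots,2N-1$. Then $\phi_N$ is even and entire, and equals $1$ at these integers.

From $|\sinh\zeta/\zeta|\leq2e^{|\Re\zeta|}/(1+|\zeta|)$ we get
$$
|v_N(z)|\leq4^{N-1}e^{8|\Re z|}(1+|z|/N)^{2-2N}.
$$
Also $v_N(\nu)\geq\frac12e^{6N}$ and $|z^2-\nu'^2|\leq4N^2(1+|z|/N)^2$. Finally,
$$
\prod_{\nu'\neq\nu}|\nu^2-\nu'^2|\geq(2N)^{N-1}(\nu-N)!\,(2N-1-\nu)!\geq N^{N-1}(N-1)!\geq N^{2N-2}e^{-N}.
$$
Since $2N\leq2^N$ and $32<e^4$, these bounds give
\begin{equation}\label{eq:phi}
|\phi_N(z)|\leq2N\,16^{N-1}e^{-5N}e^{8|\Re z|}\leq e^{-N+8|\Re z|}.
\end{equation}

Now set
$$
E(z)=\prod_{\nu\in\Z,\ r\leq\nu<32}\Big(1-\frac{\cosh z}{\cosh\nu}\Big)\prod_{k\geq5,\ 2^k\leq n}\big(1-\phi_{2^k}(z)\big).
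$$
Property (a) is clear. If $|\Re z|\leq r'$, then $|\cosh z/\cosh\nu|\leq\cosh r'/\cosh r<1$ and $|\phi_{2^k}(z)|\leq e^{16-2^k}$, which gives (b). By \eqref{eq:phi}, the second product has at most $\log_2n$ factors, the $k$-th bounded by $(1+e^{-2^k})e^{8|\Re z|}$. This gives (c).
\end{proof}

\section{Decay of wave packets}\label{s:decay}

\noindent
We first show that a wave packet has compact support once the poles of the intertwining operators have been cancelled.

\begin{Lemma}\label{l:support}
Let $F\in\PW_R\otimes V_\tau$, and suppose that $F/q_\tau$ is entire. Then $\cI F(x)=0$ for $|x|_T>R$.
\end{Lemma}
\begin{proof}
The polynomials on $\fa_\C^*$ form a free module over the $W$-invariant ones, and
$$
(p,q)=\Pi^{-1}\sum_w\det(w)\,(pq)\circ w
$$
is a perfect pairing on this module \cite{De}. If $(p_i)$ and $(p^i)$ are dual bases, then $h=\sum_ip_i\,(p^i,h)$ for all polynomials $h$. By approximation the same holds for all entire $h$. By Lemma \ref{l:division}, $F/q_\tau\in\PW_R\otimes V_\tau$, and $(p^i,h)\in\PW_R$ whenever $h\in\PW_R$. We may therefore assume that $F=q_\tau\,h\,p\,u$, where $h\in\PW_R$ is $W$-invariant, $p$ is a polynomial and $u\in V_\tau$.

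By Lemma \ref{l:J}(a),
$$
\Phi(\l)=q_\tau(\l)\sum_wp(w\l)J(w^{-1},w\l)u
$$
is a polynomial. By (J2), $\cP_\l\Phi(\l)=q_\tau(\l)\sum_wp(w\l)\cP_{w\l}u$. This is $W$-invariant, and $\cI(h\Phi)=|W|\,\cI F$.

By (F3), $h=\cF\psi$ with $\psi$ $K$-invariant and supported in $\{|x|_T\leq R\}$. Let $\eta_\e\geq0$ be smooth, $K$-invariant, of integral $1$, and supported in the ball of radius $\e$ about $o$. By (F2), $\cF\eta_\e\cdot\Phi=\cF\phi_\e$ with $\phi_\e$ supported in the same ball. By (F1),
$$
\cI(\cF\eta_\e\cdot h\Phi)=|W|\,\phi_\e*\psi .
$$
If $|x|_T>R$, the right-hand side vanishes at $x$ for small $\e$. As $\e\to0$, $\cF\eta_\e\to1$ boundedly on $i\fa^*$, so the left-hand side tends to $\cI(h\Phi)(x)$.
\end{proof}

The following proof is Anker's truncation argument \cite{An}, applied after division by the multiplier of Lemma \ref{l:multiplier}.

\begin{Prop}\label{p:decay}
If $F\in\mathcal R$ and $0<\theta<1$, then $|\cI F(x)|\leq C\varphi_0(x)e^{-\theta|x|_T}$ on $X_G$.
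\end{Prop}
\begin{proof}
Fix $\theta'\in\,]\theta,1[$. All constants below are independent of $\tau$, $R$ and $x$. Let $E^\b$ be given by Lemma \ref{l:multiplier} with $r=2r_\b$, $r'=2\theta'r_\b$ and $n=n_0|\tau|$, and put $E_\tau(\l)=\prod_{\b\in\Sigma_*^+}E^\b(2\l_\b)^2$. Then $E_\tau/q_\tau$ is entire, and
$$
C^{-1}\leq|E_\tau(\l)|\leq C\quad\text{if }|\Re\l|_T\leq\theta',\qquad
|E_\tau(\l)|\leq Ce^{R_\tau|\Re\l|_T}\quad\text{for all }\l,
$$
where $R_\tau=C_1\log|\tau|$.

By Euclidean Fourier inversion, $F_\tau(\l)/E_\tau(\l)=\int_\fa g_\tau(Y)e^{-\l(Y)}\,dY$ on $i\fa^*$, for a smooth $V_\tau$-valued function $g_\tau$. Given $Y$, move the inversion integral to $\Re\l=\sigma$, where $|\sigma|_T=\theta'$ and $\sigma(Y)=-\theta'|Y|_T$. This gives, for all $N$ and all multi-indices $\alpha$,
\begin{equation}\label{eq:gtau}
\|\partial^\alpha g_\tau(Y)\|_\infty\leq C_{\alpha,N}|\tau|^{-N}e^{-\theta'|Y|_T}.
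\end{equation}

For $R\geq1$ choose a smooth $\chi_R$ that equals $1$ on $|Y|_T\leq R-1$ and is supported in $|Y|_T\leq R$, with derivatives bounded uniformly in $R$. Put
$$
F_{\tau,R}(\l)=E_\tau(\l)\int_\fa\chi_R(Y)g_\tau(Y)e^{-\l(Y)}\,dY .
$$
This function lies in $\PW_{R+R_\tau}\otimes V_\tau$ and is divisible by $q_\tau$. By Lemma \ref{l:support}, $\cI F_{\tau,R}(x)=0$ for $|x|_T>R+R_\tau$. Integration by parts and \eqref{eq:gtau} give
\begin{equation}\label{eq:error}
\|F_\tau(\l)-F_{\tau,R}(\l)\|_\infty\leq C_N|\tau|^{-N}(1+\|\l\|)^{-N}e^{-\theta R},\qquad\l\in i\fa^*.
\end{equation}

For $\l\in i\fa^*$ we have $|\cP_\l u|\leq\|u\|_\infty\varphi_0$. If $|x|_T\geq R_\tau+2$, take $R=|x|_T-R_\tau-1$. Then $\cI F_\tau(x)=\cI(F_\tau-F_{\tau,R})(x)$, and \eqref{eq:error} and (F4) yield
$$
|\cI F_\tau(x)|\leq C_N|\tau|^{-N}e^{R_\tau}\varphi_0(x)e^{-\theta|x|_T}.
$$
If $|x|_T<R_\tau+2$, the same inequality follows from $|\cI F_\tau|\leq C_N|\tau|^{-N}\varphi_0$. Since $e^{R_\tau}=|\tau|^{C_1}$ and $N$ is arbitrary, we can sum over $\tau$.
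\end{proof}

\section{Proof of the Master Theorem and of its sharpness}\label{s:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Apply Proposition \ref{p:series}(a) to $(d/d_0)(\l-\rho)\,a(\l)\in\cH$. It shows that $g(z)=\sum(-1)^{|\mu|}d(\mu)a(\mu+\rho)z^\mu$ extends holomorphically to $S(A,P)^l$. Hence
\begin{equation}\label{eq:horo}
f_a(x)=\int_Kg\big(\Delta(x,k)\big)(k)\,dk
\end{equation}
defines a holomorphic function on $\cD(A,P)$, which depends continuously on $a$. By Lemma \ref{l:Delta}, on a compact subset of $D_P$ all the $|\Delta_j|$ are bounded by a constant less than $e^P$. Integrating term by term gives \eqref{eq:series}, with normal convergence. On $X_G$ we have $\Delta_j>0$ and $\Delta^{\l-\rho}=e_\l$, so \eqref{eq:gMB} and Fubini's theorem give Part 2.

Suppose $f_a=0$. The terms of \eqref{eq:series} are orthogonal on $X_U$, and $\cP_\l$ commutes with $K$. So $\cP_{\mu+\rho}a_\tau(\mu+\rho)=0$ for all $\mu$ and $\tau$. Fix $\tau$, and let $w_0$ be the longest element of $W$. If all $\mu_j$ are large, then $q_\tau(\mu+\rho)\neq0$. By Lemma \ref{l:J}(a) and (J2), $J(w_0,\mu+\rho)$ is then invertible on $V_\tau$. By (J1),
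$$
\cP_{\mu+\rho}=\cP_{w_0(\mu+\rho)}J(w_0,\mu+\rho)
$$
is injective on $V_\tau$, so $a_\tau(\mu+\rho)=0$. Carlson's theorem, applied in each variable, gives $a_\tau=0$. This completes Part 1.

By Part 2 with $\sigma=0$ and by \eqref{eq:sym},
$$
f_a=\frac1{|W|}\,\cI\wt a=\int_{i\fa_+^*}\cP_\l\wt a(\l)\,\frac{d\l}{|c(\l)|^2}\qquad\text{on }X_G .
$$
Lemma \ref{l:atilde} and Proposition \ref{p:decay} now give \eqref{eq:decay}. The last integral is the adjoint of the unitary map in (F1), applied to $\wt a$. So the $L^2$-transform of $f_a$ is $\wt a$ on $i\fa_+^*\times K/M$. By (J2), $\wt a(w\l)=J(w,\l)\wt a(\l)$, and by \eqref{eq:JW} the $J(w,\l)$ are unitary on $i\fa^*$. The identity of norms follows.

Finally, if $|\Re\l|_T<\theta<1$, then \eqref{eq:decay} and (F4) give
$$
\int_{X_G}|f_a(x)e_{-\l}(x,k)|\,dx\leq C\int_{X_G}\varphi_0(x)e^{-\theta|x|_T}\varphi_{-\Re\l}(x)\,dx<\infty .
$$
The same bound applies over $\{|x|_T>R\}$, so the convergence is uniform in $k$ and locally uniform in $\l\in T$. The left-hand side of \eqref{eq:master} is therefore continuous on $T\times K$ and holomorphic in $\l$. On $i\fa_+^*\times K$ it agrees with the $L^2$-transform, hence with $\wt a$. By Lemma \ref{l:atilde} and the identity theorem, \eqref{eq:master} holds on $T$. \qed

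\subsection{Proof of Theorem \ref{thm:sharp}, Part 1}
Write $\cD=\cD(A,P)$. Continuation of $f_a$ across the boundary means the following. There are nonempty connected open sets $V\not\subset\cD$ and $V_0\subset V\cap\cD$, and a function $F\in\mathcal O(V)$ with $F=f_a$ on $V_0$.

In that case $F=f_a$ on the component $V_1$ of $V\cap\cD$ containing $V_0$, and $V_1$ has a boundary point $x_0\in V\cap\partial\cD$. Shrinking $V$ around $x_0$ and choosing a new $V_0\subset V\cap V_1$, we may take both sets from a fixed countable basis. So it suffices to show that, for fixed $(V_0,V)$, the set of such $a$ is meager.

This set is the image of the Fr\'echet space
$$
\{(a,F)\in\cH\times\mathcal O(V):F=f_a\text{ on }V_0\}
$$
under the first projection, which is injective. Suppose it is not meager. By the open mapping theorem it is all of $\cH$, and $F$ depends continuously on $a$.

A boundary point of $\cD$ does not belong to the set \eqref{eq:D}. So $\Delta_j(x_0,k_0)\notin S(A,P)$ for some $j$ and $k_0$. Put $t_j=-1/\Delta_j(x_0,k_0)$. Then $|t_j|\leq e^{-P}$ and $|\arg t_j|\leq A$. For $i\neq j$ let $0<t_i\leq e^{-P}$, to be chosen below. For $u\in C^\infty(K/M)$, the function $a(\l)=t^{\l-\rho}u$ lies in $\cH$. By \eqref{eq:horo}, the corresponding $F_u\in\mathcal O(V)$ is given on $V_1$ by
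\begin{equation}\label{eq:Fu}
F_u(x)=\int_Kg_t(\Delta(x,k))\,u(k)\,dk ,
\end{equation}
where $g_t$ is the rational function with Taylor series $\sum_\mu(-1)^{|\mu|}d(\mu)t^\mu z^\mu$.

By continuity, $|F_u|\leq C\|u\|_{C^N}$ on a compact neighborhood of $x_0$, for some $N$. The operator $L$ acts on $X_\C$ as a holomorphic differential operator, and $F_{Lu}=LF_u$ by $K$-equivariance and the identity theorem. For large $n$, $L^{-n}$ is bounded from $L^1(K/M)$ to $C^N(K/M)$. Cauchy's estimates therefore give
$$
|F_u|=|L^nF_{L^{-n}u}|\leq C\|u\|_1
$$
on a smaller neighborhood $V'$ of $x_0$. Let $u$ tend to the point mass at $k_0M$ in \eqref{eq:Fu}. We find that $g_t(\Delta(x,k_0))$ is bounded for $x\in V'\cap V_1$.

By Weyl's formula, $d(\mu)$ is a product of affine functions of $\mu_1,\dots,\mu_l$ with nonnegative coefficients and positive constant terms. Let $\mu_j^m\,d_j(\mu')$ be its leading term in $\mu_j$, where a prime means omitting the $j$-th variable. Then $d_j(0)>0$. The function $(1+t_jz_j)^{m+1}g_t(z)$ is holomorphic where $|t_iz_i|<1$ for all $i\neq j$. At $t_jz_j=-1$ it equals
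$$
m!\sum_{\mu'}(-1)^{|\mu'|}d_j(\mu')\,t'^{\mu'}z'^{\mu'}.
$$
If the $t_i$ with $i\neq j$ are small enough, this is nonzero at $z=\Delta(x_0,k_0)$. Then $|g_t(\Delta(x,k_0))|\to\infty$ as $x\to x_0$ in $V_1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:sharp}, Part 2}
Suppose that $|\sigma|_T>1$ and that $\int|f_a|\varphi_{-\sigma}<\infty$ for all scalar $a\in\cH$. The set of $\nu\in\fa^*$ such that $\int|f_a|\varphi_{-\nu}<\infty$ for all these $a$ is $W$-invariant. It is convex by H\"older's inequality, and it contains $B(T)$. So its interior contains the $W$-orbit of $\sigma/|\sigma|_T$. Every root in $\Sigma_*$ is conjugate to a simple one, so this orbit contains a point $\sigma^0$ with $\sigma^0_j=-r_{\b_j}$ for some $j$.

Let $\l^0=\sigma^0+i\sum_{k\neq j}\omega_k\in\partial T$. Then $\Im\l^0_\b\neq0$ for $\b\in\Sigma_*^+\setminus\{\b_j\}$. The stabilizer of $\Im\l^0$ is $\{e,s_j\}$ and $s_j\sigma^0\neq\sigma^0$, so the points $w\l^0$ are distinct. By \eqref{eq:master}, $\wt a$ extends holomorphically to a neighborhood of $\l^0$ for every scalar $a$.

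Put $a_0(\l)=e^{-P\sum_k\l_k}/(\l_j+\delta\rho_j)$. For $Z\in\fa^+$ the function $a_Z(\l)=a_0(\l)e^{-\l(Z)}$ lies in $\cH$, and
$$
\wt a_Z(\l)=\sum_w(a_0b)(w\l)\,e^{-w\l(Z)} .
$$
Distinct exponentials are linearly independent on $\fa^+$. So there are $Z_1,\dots,Z_{|W|}$ with $\det\big(e^{-w\l^0(Z_i)}\big)\neq0$. By Cramer's rule, $a_0b$ is holomorphic at $\l^0$. But by \eqref{eq:bexplicit}, $1/(a_0b)$ is holomorphic near $\l^0$ and has the factor $(\l_j+\delta\rho_j)h_{\b_j}(\l_j)$, which vanishes at $\l_j=-r_{\b_j}$. This is a contradiction. \qed

\section{The converse in the $K$-invariant case}\label{s:converse}

\noindent
We now prove Theorem \ref{thm:converse}. By Lemma \ref{l:Delta}, $|\Delta_j|\leq1$ on $X_U$. So for $|z_j|<1$ the kernel of $\mathcal C$ has the uniformly convergent binomial expansion
$$
\sum_{\mu\in\Lambda^+}d_0(\mu)\,z^\mu\,\overline{\Delta^\mu(y,e)} .
$$
Since $f$ is $K$-invariant, we may replace $\Delta^\mu(y,e)$ in the integral by its $K$-average $\psi_\mu(y)$. This gives
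$$
\mathcal Cf(z)=\sum_{\mu\in\Lambda^+}d_0(\mu)\widehat f(\mu)z^\mu,\qquad\widehat f(\mu)=\int_{X_U}f(y)\overline{\psi_\mu(y)}\,dy .
$$

For scalar $a$, Schur orthogonality gives $\widehat{f_a}(\mu)=(-1)^{|\mu|}a(\mu+\rho)$. A continuous $K$-invariant function is determined by its coefficients $\widehat f(\mu)$, and $d_0(\mu)>0$. Hence $f=f_a$ if and only if $\mathcal Cf=g_a$ near $0$. The equivalence now follows from the two parts of Proposition \ref{p:series}.

For $\l\in T_\delta$ we have $\Re\l_j<\rho_j$, and \eqref{eq:G} holds with $\sigma=\Re\l-\eta\rho$ for small $\eta>0$. So the integral in \eqref{eq:recover} converges absolutely. Mellin inversion of \eqref{eq:gMB} on $\Re\l+i\fa^*$ shows that it equals $(2\pi)^l\,\Gamma_\rho(\l)a(\l)$, as claimed. \qed

\section{Further remarks and open problems}\label{s:further}

\noindent
The exponents $2\rho_j$ in $\mathcal C$ match the exponent of Bertram's rank-one kernel \cite{Be}. Our kernel has one variable in $X_U$ and the other in $\C^l$. It is therefore not the symmetric higher-rank kernel asked for in \cite[\S8]{OP1}, and we leave that question open.

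Theorem \ref{thm:converse} is proved only for $K$-invariant functions. In general $f_a$ still determines $a$, but we have no comparable description of the range of $a\mapsto f_a$.

Our proofs use the boundary $K/M$ and the spherical principal series. They do not cover the non-geometric multiplicities of \cite{OP2} or the line bundles of \cite{PR}. It would be interesting to have non-invariant Master Theorems in those settings.

\end{document}
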